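\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}
\title[Projective universality for CLI groups]{Projective universality for groups with a complete left-invariant metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polish groups with a bi-invariant metric have universal objects, whereas Polish groups with a complete left-invariant metric (CLI groups) have none. We determine where projective universality stops. A class of Polish groups consists of quotients of a single CLI group if and only if it lies in an analytic set of CLI groups, or equivalently, if its balanced ranks are bounded by a countable ordinal. More precisely, all $\alpha$-balanced Polish groups are quotients of one $(\alpha+2)$-balanced Polish group.

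For finite $\alpha$ the rank need not increase, so there is a projectively universal $\alpha$-balanced Polish group. On the other hand, there is none when $\alpha$ is the successor of a limit ordinal. For non-Archimedean groups we obtain a complete answer: a projectively universal $\alpha$-balanced one exists exactly when $\alpha$ is finite or a limit ordinal.
\end{abstract}
\maketitle

\section*{Introduction}
A member $P$ of a class of Polish groups is \emph{injectively universal} if every member of the class is isomorphic to a closed subgroup of $P$. It is \emph{projectively universal} if every member is a quotient of $P$, that is, the image of $P$ under a continuous open homomorphism.

For the class of all Polish groups, an injectively universal group was found by Uspenskij \cite{Us} and a projectively universal one by Ding \cite{Di}. A shorter construction of the latter is due to Pestov and Uspenskij \cite{PU}. For Polish groups with a compatible bi-invariant metric (SIN groups), the projective problem was solved by Shakhmatov, Pelant and Watson \cite{SPW} and the injective problem by Doucha \cite{Do}. Non-Archimedean SIN Polish groups have a projectively universal member but no injectively universal one; see \cite{GX} and \cite{MS}.

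Between the SIN groups and all Polish groups lie the CLI groups, those with a compatible complete left-invariant metric. They include the locally compact and the solvable Polish groups. Malicki \cite{Ma} showed that the CLI groups form a coanalytic, non-Borel set, and deduced that they have no universal member of either kind. Allison and Panagiotopoulos \cite{AP} later filled the gap between SIN and CLI with a hierarchy of \emph{$\alpha$-balanced} groups, $2\leq\alpha<\omega_1$. Its bottom level is the class of SIN groups and its union is the class of CLI groups. A related hierarchy of non-Archimedean groups is studied by Ding and Wang \cite{DW}.

So universality holds at the bottom of the hierarchy and fails for its union. We are not aware of any earlier universality result for the levels in between. We show that, for quotients, unbounded rank is the only obstruction to the existence of a common CLI cover. The table summarizes the situation. In it $\alpha\geq 3$, and $\lambda$ is a countable limit ordinal.

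\medskip
\begin{center}
\small
\begin{tabular}{|c|c|c|}
\hline
\textbf{Polish groups}&\textbf{Injective}&\textbf{Projective}\\ \hline\hline
all & yes \cite{Us} & yes \cite{Di}, \cite{PU}\\ \hline
SIN & yes \cite{Do} & yes \cite{SPW}\\ \hline
locally SIN & ? & yes, this paper\\ \hline
$\alpha$-balanced, $\alpha$ finite & ? & yes, this paper\\ \hline
$(\lambda+1)$-balanced & ? & no, this paper\\ \hline
non-Arch. $\alpha$-balanced & ? & iff $\alpha$ is finite or limit, this paper\\ \hline
CLI & no \cite{Ma} & no \cite{Ma}\\ \hline
\end{tabular}
\end{center}
\medskip

Our main theorem is the following. Throughout, $\alpha$ denotes a countable ordinal with $\alpha\geq2$.

\begin{thm}\label{main}
There is an $(\alpha+2)$-balanced Polish group $\PP_\alpha$ of which every $\alpha$-balanced Polish group is a quotient. If $\alpha$ is finite, then $\PP_\alpha$ can be taken $\alpha$-balanced.
\end{thm}

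In particular, the CLI groups are exactly the quotients of the groups $\PP_\alpha$, $\alpha<\omega_1$. We also get a converse to Malicki's theorem.

\begin{thm}\label{bounded}
For a class $\mathcal C$ of Polish groups the following are equivalent.
\begin{enumerate}
\item All members of $\mathcal C$ are quotients of one CLI Polish group.
\item All members of $\mathcal C$ are quotients of closed subgroups of one CLI Polish group.
\item For some $\alpha<\omega_1$, all members of $\mathcal C$ are $\alpha$-balanced.
\item Up to isomorphism, $\mathcal C$ is contained in an analytic set of CLI groups.
\end{enumerate}
\end{thm}

This is a counterpart for groups of the strong boundedness theorems of Banach space theory; see \cite{AD}, and \cite{Dod} for quotients. It yields, for example, a CLI group that maps onto all solvable and all locally compact Polish groups. It also yields a single orbit equivalence relation of a CLI group lying above all those of $\alpha$-balanced groups.

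At infinite levels, some increase of the rank in Theorem \ref{main} is in general unavoidable.

\begin{thm}\label{negative}
If $\lambda$ is a countable limit ordinal, then there is no projectively universal $(\lambda+1)$-balanced Polish group.
\end{thm}

For groups with a basis at the identity consisting of open subgroups, we can decide every level.

\begin{thm}\label{nonarch}
The class of non-Archimedean $\alpha$-balanced Polish groups has a projectively universal member if and only if $\alpha$ is finite or a limit ordinal.
\end{thm}

We do not settle the injective version of Theorem \ref{main}, which for $\alpha=2$ follows from the main theorem of \cite{Do}. It is discussed in Section \ref{last}.

\section{Universal groups}
We start with an outline. As in the approach of Pestov and Uspenskij \cite{PU}, we map one countable free group to all groups of the class at once. The neighborhoods of the identity in each target are chosen to shrink so quickly that uniform smallness over all targets defines a group topology.

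This is not enough to control the rank. Along a left-Cauchy sequence, each target contributes a decreasing sequence of ordinals, but the supremum over all targets need not decrease. We therefore label the targets by the ordinals that occur in them, and let each free generator survive only in targets with one prescribed label. A small word then involves finitely many labels. In all other targets it is trivial, and the sequence of ordinals there drops to $0$. Thus the troublesome supremum becomes a maximum over a finite set.

\subsection{Definitions and preliminaries}
A \emph{neighborhood} means an open neighborhood of the identity, unless we say otherwise.

\begin{defin}[\cite{AP}]
Let $V,U$ be neighborhoods in a topological group $G$. We put $\rk(V,U)=0$ if $U\subseteq V$. Otherwise, $\rk(V,U)$ is the least ordinal $\beta>0$ for which there is a neighborhood $W$ with
$$\rk(V,gWg^{-1})<\beta\quad\text{for all }g\in U,$$
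and it is $\infty$ if there is no such ordinal. We write $\rk(V,U;G)$ when the group needs to be specified. The group $G$ is \emph{$\alpha$-balanced} if $\rk(V,G)<\alpha$ for every neighborhood $V$.
\end{defin}

We use the following results of Allison and Panagiotopoulos. Analytic and Borel sets of groups are understood in the standard Borel space of closed subgroups of the isometry group of the Urysohn space.

\begin{fact}[\cite{AP}]\label{facts}\leavevmode
\begin{enumerate}
\item If $V'\subseteq V$ and $U\subseteq U'$, then $\rk(V,U)\leq\rk(V',U')$. The rank is invariant under simultaneous conjugation of $V$ and $U$. Moreover, $\rk(V\cap V',U)\leq\max\{\rk(V,U),\rk(V',U)\}$.
\item A Polish group is CLI if and only if it is $\alpha$-balanced for some $\alpha<\omega_1$.
\item Subgroups, quotients and finite products of $\alpha$-balanced groups are $\alpha$-balanced.
\item The $\alpha$-balanced Polish groups form a Borel set, and every analytic set of CLI groups is contained in one of these sets.
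\item For every countable $\beta\geq1$ there is a non-Archimedean Polish group that is $(\beta+1)$-balanced but not $\beta$-balanced, namely the automorphism group of the scattered linear order $\Int[\beta]$.
\end{enumerate}
\end{fact}

It is convenient to write
$$r(V,g,W)=\rk(V,gWg^{-1}).$$
For $w\in W$, conjugating $gW'g^{-1}$ by $gwg^{-1}$ gives $(gw)W'(gw)^{-1}$. So if $0<r(V,g,W)<\infty$, there is a neighborhood $W'$ such that
$$r(V,h,W')<r(V,g,W)\quad\text{for all }h\in gW.$$
We call such a $W'$ a \emph{witness} for $(V,g,W)$. Any smaller neighborhood is again a witness. In an $\alpha$-balanced group all the ordinals $r(V,g,W)$ are smaller than $\alpha$.

The next two lemmas are variants of statements in \cite{AP}. We include their short proofs.

\begin{lem}\label{dense}
Let $Q$ be dense in $G$ and let $\beta>0$. If $r(V,gu,W')<\beta$ for all $u\in Q\cap W$, then $r(V,g,W)\leq\beta$.
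\end{lem}
\begin{proof}
Take a symmetric neighborhood $Y$ with $Y^3\subseteq W'$. Given $w\in W$, pick $u\in Q\cap W\cap wY$. Then $wYw^{-1}\subseteq uW'u^{-1}$, so $r(V,gw,Y)\leq r(V,gu,W')<\beta$. Thus the neighborhood $gYg^{-1}$ shows that $r(V,g,W)\leq\beta$.
\end{proof}

\begin{lem}\label{hom}\leavevmode
\begin{enumerate}
\item Let $M$ be an open subgroup of $G$ and $\varphi:M\to H$ a continuous homomorphism. Then $\rk(\varphi^{-1}V,\varphi^{-1}U;G)\leq\rk(V,U;H)$.
\item Let $\pi:G\to H$ be a continuous open homomorphism. Then $\rk(\pi V,\pi U;H)\leq\rk(V,U;G)$.
\end{enumerate}
\end{lem}
\begin{proof}
We argue by induction on the right-hand side, the case of rank $0$ being clear. If $W$ is the neighborhood in the definition of the right-hand side, use $\varphi^{-1}W$, resp. $\pi W$, for the left-hand side. The induction hypothesis applies because
$$g(\varphi^{-1}W)g^{-1}=\varphi^{-1}\big(\varphi(g)W\varphi(g)^{-1}\big)\quad\text{for }g\in M,$$
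and $\pi(g)(\pi W)\pi(g)^{-1}=\pi(gWg^{-1})$ for $g\in G$.
\end{proof}

\subsection{Construction of the group}\label{construction}
Let $(G_t)_{t\in T}$ be a family of Polish groups. The index set $T$ is arbitrary, and no definability is assumed.

Let $F$ be the free group on the generators $x_{m,i,j}$, where $m,i,j\in\Nat=\{0,1,\dots\}$. We call $m$ the \emph{level} of $x_{m,i,j}$. Let $K_m$ be the normal closure of the generators of level at least $m$. Let $F_m$ be the finite set of words of length at most $m$ in those generators whose three indices are all smaller than $m$. The sets $F_m$ contain $1$ and increase to $F$. The subgroups $K_m$ decrease from $K_0=F$ and have trivial intersection.

By recursion on $m$ we choose, for every $t\in T$, a neighborhood $V_m^t$ in $G_t$, a \emph{label} $c_m(t)\in\Nat$, and the values of a homomorphism $\pi_t:F\to G_t$ on the generators of level $m$. At the beginning of step $m$, the map $\pi_t$ is already defined on $F_m$. We put $V_0^t=G_t$ and $c_0(t)=0$, and for $m\geq1$ we require:
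\begin{itemize}
\item[(A)] $V^t_m$ is symmetric and $(V^t_m)^3\subseteq V^t_{m-1}$; moreover, the sets $V_m^t$ form a basis at the identity of $G_t$;
\item[(B)] $\pi_t(w)V^t_m\pi_t(w)^{-1}\subseteq V^t_{m-1}$ for all $w\in F_m$;
\item[(C)] $c_m(t)$ determines $c_{m-1}(t)$, in the sense that $c_{m-1}$ is constant on each fiber of $c_m$.
\end{itemize}
Further requirements will be added in Subsections \ref{rank} and \ref{limit}. To finish step $m\geq0$, choose a sequence $(d^t_{m,j})_j$ dense in $V_m^t$ and put
$$\pi_t(x_{m,i,j})=\begin{cases}d^t_{m,j}&\text{if }c_m(t)=i,\\ 1&\text{otherwise.}\end{cases}$$

When the recursion is complete, define
$$U_m=\{w\in K_m:\ \pi_t(w)\in V^t_m\text{ for all }t\in T\}.$$
These sets are symmetric, $U_0=F$, and $U_m$ contains all generators of level $m$. By (A) we have $U_{m}^3\subseteq U_{m-1}$. By (B) and the normality of $K_m$ we have $wU_mw^{-1}\subseteq U_{m-1}$ for $w\in F_m$. Finally, $\bigcap_mU_m=\{1\}$. Hence the $U_m$ form a basis of (not necessarily open) neighborhoods of the identity for a metrizable group topology on $F$.

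Let $\PP$ be the completion of $F$ in the two-sided uniformity. It is a Polish group. Each $\pi_t$ is continuous, so it extends to a continuous homomorphism $\pi_t:\PP\to G_t$. Let $O_m$ be the interior of the closure $\overline{U_m}$ in $\PP$. The sets $O_m$ form a basis at the identity, $O_0=\PP$, and
\begin{equation}\label{closure}
\overline{U_{m+1}}\subseteq O_m,\qquad F\cap O_{m+1}\subseteq U_m.
\end{equation}

For $u\in F$ let $\supp(u)=\{t\in T:\pi_t(u)\neq1\}$. The labels and the subgroups $K_m$ were introduced for the sake of the following lemma.

\begin{lem}\label{support}
If $u\in K_m$, then $c_m$ takes only finitely many values on $\supp(u)$.
\end{lem}
\begin{proof}
Write $u$ as a finite product of conjugates of elements $x_{l,i,j}^{\pm1}$ with $l\geq m$. If $\pi_t(u)\neq1$, then $c_l(t)=i$ for one of the finitely many pairs $(l,i)$ that occur. By (C), $c_l(t)$ determines $c_m(t)$.
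\end{proof}

\begin{lem}\label{quotient}
If $\PP$ is CLI, then every $\pi_t:\PP\to G_t$ is surjective and open.
\end{lem}
\begin{proof}
Let $g\in V^t_m$. The generators of level $l$ are mapped by $\pi_t$ onto a dense subset of $V_l^t$. So we can choose, successively for $l\geq m$, a generator $u_l$ of level $l$ such that
$$\pi_t(u_m\cdots u_l)^{-1}g\in V^t_{l+1}.$$
We have $u_{l+1}\cdots u_{l'}\in U_l$ for all $l'>l$, so the sequence $(u_m\cdots u_l)_l$ is left-Cauchy. Since $\PP$ is CLI, it has a limit $p$, and $\pi_t(p)=g$. For $m=0$ this proves surjectivity. For $m\geq1$ we have $p\in\overline{U_{m-1}}$. Thus $\pi_t(\overline{U_{m-1}})\supseteq V^t_m$, and $\pi_t$ is open.
\end{proof}

\subsection{The rank of the group}\label{rank}
Assume now that every $G_t$ is $\alpha$-balanced. At step $m\geq1$ of the construction, consider the finitely many triples
\begin{equation}\label{triples}
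(V^t_n,\pi_t(w),V^t_k),\qquad n,k<m,\quad w\in F_m.
\end{equation}
We add two requirements:
\begin{itemize}
\item[(D)] $V^t_m$ is a witness for each triple \eqref{triples} at which $r$ is positive;
\item[(E)] $c_m(t)$ determines the values of $r$ at all triples \eqref{triples}.
\end{itemize}
Conditions (A), (B) and (D) hold for every sufficiently small symmetric neighborhood $V_m^t$. The data in (C) and (E) consist of a natural number and finitely many ordinals below $\alpha$. They range over a countable set, so they can be coded by a natural number $c_m(t)$.

\begin{prop}\label{rankprop}
The group $\PP$ is $(\alpha+2)$-balanced. If $\alpha$ is finite, then it is $\alpha$-balanced.
\end{prop}
\begin{proof}
Fix $N\geq1$. We shall bound $\rk(O_{N-1},\PP)$.

A \emph{position} is either a pair $(w,k)$ with $w\in F$ and $k\geq N$, or the \emph{initial position} $(1,0)$. For each position put
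$$\rho_t(w,k)=r(V^t_N,\pi_t(w),V^t_k).$$
Put also
$$R(w,k)=r(O_{N-1},w,O_{k+2})\quad(k\geq N),\qquad R(1,0)=\rk(O_{N-1},\PP).$$
Let $m(w,k)$ be the least $m>\max\{k,N\}$ with $w\in F_m$. The \emph{successors} of $(w,k)$ are the positions $(wu,m(w,k))$, where $u\in U_{k+1}$ if $k\geq N$, and $u\in F$ is arbitrary for the initial position. We record four properties.

\smallskip
(i) \emph{If $\gamma>0$ and $R<\gamma$ at all successors of $(w,k)$, then $R(w,k)\leq\gamma$.} This is Lemma \ref{dense} with $Q=F$, since $F\cap O_{k+2}\subseteq U_{k+1}$.

(ii) \emph{On passing to a successor, a positive value of $\rho_t$ strictly decreases and the value $0$ remains $0$.} The first assertion is (D). For the second, let $m=m(w,k)$ and note that $\pi_t(u)V^t_m\pi_t(u)^{-1}\subseteq V^t_k$. This follows from (A) if $k\geq N$, and it is trivial if $k=0$.

(iii) \emph{If $k\geq N$ and $\rho_t(w,k)=0$ for all $t$, then $R(w,k)=0$.} Indeed, $wU_kw^{-1}\subseteq U_N$. Hence $wO_{k+2}w^{-1}\subseteq\overline{U_N}\subseteq O_{N-1}$ by \eqref{closure}.

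(iv) \emph{If $(wu,m)$ is a successor of $(w,k)$ and $t\notin\supp(u)$, then $\rho_t(wu,m)=0$.} This follows from (B), as $\pi_t(wu)=\pi_t(w)$, $w\in F_m$ and $m>N$.

\smallskip
Let $\beta^*=\beta$ for finite $\beta$, and $\beta^*=\beta+2$ otherwise. We prove the following two statements simultaneously, by induction on $\beta$.
\begin{enumerate}[(a)]
\item If $\rho_t(w,k)\leq\beta$ for all $t$, then $R(w,k)\leq\beta^*$. (When $\beta=0$ the initial position is excluded.)
\item If $\beta$ is a limit ordinal and $\rho_t(w,k)<\beta$ for all $t$, then $R(w,k)\leq\beta+1$.
\end{enumerate}
For $\beta=0$, statement (a) is (iii). Let $\beta=\gamma+1$. By (ii), all $\rho_t$ are at most $\gamma$ at every successor. So $R\leq\gamma^*$ at every successor, and (i) gives $R(w,k)\leq\gamma^*+1=\beta^*$.

Let $\beta$ be a limit ordinal. We first prove (b). Take a successor $(wu,m)$ of $(w,k)$ and a successor $(wuu',m')$ of $(wu,m)$. Then $u'\in K_m$. By (E), the ordinal $\rho_t(w,k)$ is determined by $c_m(t)$. By Lemma \ref{support}, it therefore takes only finitely many values on $\supp(u')$. So there is $\gamma<\beta$ such that
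$$\rho_t(w,k)\leq\gamma\quad\text{for all }t\in\supp(u').$$
For these $t$ we get $\rho_t(wuu',m')\leq\gamma$ from (ii). For all other $t$ we get $\rho_t(wuu',m')=0$ from (iv). By the induction hypothesis, $R(wuu',m')\leq\gamma^*<\beta$. Applying (i) twice, we obtain $R(wu,m)\leq\beta$ and then $R(w,k)\leq\beta+1$. This proves (b).

Under the hypothesis of (a), every successor of $(w,k)$ satisfies the hypothesis of (b), by (ii). Hence $R(w,k)\leq\beta+2$ by (i). The induction is complete.

\smallskip
At the initial position we have $\rho_t(1,0)=\rk(V_N^t,G_t)<\alpha$. If $\alpha=\beta+1$, then (a) gives $\rk(O_{N-1},\PP)\leq\beta^*$. This is less than $\alpha$ if $\alpha$ is finite, and less than $\alpha+2$ in general. If $\alpha$ is a limit ordinal, then (b) gives $\rk(O_{N-1},\PP)\leq\alpha+1$. The sets $O_{N-1}$ form a basis at the identity, so the proposition follows from Fact \ref{facts}(1).
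\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(G_t)_{t\in T}$ list the $\alpha$-balanced Polish groups up to isomorphism, and put $\PP_\alpha=\PP$. Proposition \ref{rankprop} gives the bound on the rank. In particular $\PP_\alpha$ is CLI, so Lemma \ref{quotient} applies.
\end{proof}

\subsection{Non-Archimedean groups}\label{limit}
If all $G_t$ are non-Archimedean, then the $V^t_m$ can be chosen to be open subgroups. In that case each $U_m$ is an open subgroup of $F$, each $O_m=\overline{U_m}$ is an open subgroup of $\PP$, and $F\cap O_m=U_m$. Thus $\PP$ is non-Archimedean. Together with Proposition \ref{rankprop} and Lemma \ref{quotient}, this proves Theorem \ref{nonarch} for finite $\alpha$.

At limit levels we have to give up (D), because a witness may itself have a large rank. Instead we record in the label how long one has to wait for a witness. Waiting does no harm, since a product of elements of a subgroup remains in that subgroup.

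\begin{prop}\label{limitprop}
For every countable limit ordinal $\lambda$ there is a projectively universal non-Archimedean $\lambda$-balanced Polish group.
\end{prop}
\begin{proof}
Let $(G_t)_{t\in T}$ list the groups in question. Fix an increasing sequence $(\lambda_m)$ of ordinals below $\lambda$ with supremum $\lambda$. For each $t$, fix a decreasing basis of open subgroups $G_t=Z^t_0\supseteq Z^t_1\supseteq\cdots$. Let $s_t(m)$ be the largest $s\leq m$ with $\rk(Z^t_s,G_t)\leq\lambda_m$. The function $s_t$ is non-decreasing and tends to infinity.

We carry out the construction of Subsection \ref{construction} with
$$V^t_m=Z^t_{s_t(m)}\cap\bigcap_{w\in F_m}\pi_t(w)^{-1}V^t_{m-1}\pi_t(w).$$
Conditions (A) and (B) hold. By Fact \ref{facts}(1) and induction,
\begin{equation}\label{slow}
\rk(V^t_m,G_t)\leq\lambda_m.
\end{equation}
Let $\ell_m(t)$ be the least $\ell$ such that $Z^t_{s_t(\ell)}$ is a witness for every triple \eqref{triples} at which $r$ is positive. This number is known at step $m$. For every $\ell\geq\ell_m(t)$, the subgroup $V^t_\ell$ will be a witness for all these triples. Choose the labels so that (C) and (E) hold and $c_m(t)$ also determines $\ell_m(t)$.

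Fix $N\geq1$. Define positions and the ordinals $\rho_t(w,k)$ as in the proof of Proposition \ref{rankprop}, but now put $R(w,k)=r(O_N,w,O_k)$. As before, if $k\geq N$ and $\rho_t(w,k)=0$ for all $t$, then $R(w,k)=0$. We claim that, for $\beta\geq1$,
\begin{equation}\label{three}
\text{if }\rho_t(w,k)<\beta\text{ for all }t,\text{ then }R(w,k)\leq3\cdot\beta+1.
\end{equation}
Here $3\cdot\beta$ is the ordinal product, so $3\cdot(\mu+n)=\mu+3n$ when $\mu$ is zero or a limit and $n$ is finite.

We prove \eqref{three} by induction on $\beta$. Proceed in the following order.
\begin{itemize}
\item Choose $m>\max\{k,N\}$ with $w\in F_m$, and let $u\in U_k$ be arbitrary.
\item Choose $m'>m$ with $wu\in F_{m'}$, and let $u'\in U_m$ be arbitrary.
\item By Lemma \ref{support}, both $\ell_m(t)$ and $\rho_t(w,k)$ take only finitely many values on $\supp(u')$. Choose $m''>m'$ and $\gamma<\beta$ such that $\ell_m(t)\leq m''$ and $\rho_t(w,k)\leq\gamma$ on $\supp(u')$. Let $u''\in U_{m'}$ be arbitrary.
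\end{itemize}
Put $v=wuu'u''$. If $t\notin\supp(u')$, then
$$\pi_t(v)V^t_{m''}\pi_t(v)^{-1}\subseteq\pi_t(wu)V^t_{m'}\pi_t(wu)^{-1}\subseteq V^t_N,$$
so $\rho_t(v,m'')=0$. Now let $t\in\supp(u')$. Since $V_k^t$ is a subgroup, $\pi_t(v)\in\pi_t(w)V^t_k$. If $\rho_t(w,k)=0$, it follows that $\rho_t(v,m'')=0$. Otherwise $V^t_{m''}$ is a witness for $(V_N^t,\pi_t(w),V_k^t)$, and so $\rho_t(v,m'')<\rho_t(w,k)\leq\gamma$.

Thus every $\rho_t(v,m'')$ is zero or smaller than $\gamma$. Hence $R(v,m'')\leq3\cdot\gamma+1$. For $\gamma\geq1$ this is the induction hypothesis, and for $\gamma=0$ we even have $R(v,m'')=0$. Three applications of Lemma \ref{dense} give, in turn,
$$R(wuu',m')\leq3\cdot\gamma+2<3\cdot\beta,\qquad R(wu,m)\leq3\cdot\beta,\qquad R(w,k)\leq3\cdot\beta+1.$$
This proves \eqref{three}.

By \eqref{slow} we may apply \eqref{three} to the initial position with $\beta=\lambda_N+1$. We get $\rk(O_N,\PP)\leq3\cdot(\lambda_N+1)+1<\lambda$. So $\PP$ is $\lambda$-balanced, and Lemma \ref{quotient} finishes the proof.
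\end{proof}

\subsection{Consequences}
\begin{proof}[Proof of Theorem \ref{bounded}]
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) follows from parts (2) and (3) of Fact \ref{facts}. The equivalence of (3) and (4) follows from parts (2) and (4) of the same fact. Finally, (3)$\Rightarrow$(1) is Theorem \ref{main}.
\end{proof}

Solvable Polish groups are CLI \cite{HS}. They form a Borel set, since each bound on the derived length is a group law. So Theorem \ref{bounded} applies to them.

For locally compact groups we can say more. Call a group \emph{locally SIN} if it has a neighborhood $W$ such that, for every neighborhood $V$, there is a neighborhood $V'$ with $gV'g^{-1}\subseteq V$ for all $g\in W$. Locally compact groups, Banach--Lie groups and SIN groups are locally SIN.

\begin{cor}
There is a projectively universal locally SIN Polish group. In particular, all locally compact Polish groups and all separable Banach--Lie groups are quotients of one locally SIN Polish group.
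\end{cor}
\begin{proof}
If $W$ is as in the definition, then $\rk(V,gWg^{-1})\leq1$ for all $V$ and $g$. So locally SIN groups are $3$-balanced, and we may apply the construction of Subsection \ref{rank} to the family of all locally SIN Polish groups. In doing so, choose $V^t_1$ inside such a neighborhood $W$ of $G_t$. For $m\geq2$, choose $V_m^t$ so small that $gV^t_mg^{-1}\subseteq V^t_{m-1}$ for all $g\in V^t_1$. Then $wU_mw^{-1}\subseteq U_{m-1}$ for all $w\in U_1$ and $m\geq2$. Passing to closures, we see that $O_1$ shows $\PP$ to be locally SIN.
\end{proof}

\begin{cor}
There is an orbit equivalence relation $E_\alpha$, induced by a Borel action of an $(\alpha+2)$-balanced Polish group, to which the orbit equivalence relation of every Borel action of every $\alpha$-balanced Polish group is Borel reducible. For finite $\alpha$, the orbit equivalence relations of $\alpha$-balanced Polish groups have a largest element under Borel reducibility.
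\end{cor}
\begin{proof}
An action of a quotient of $\PP_\alpha$ is an action of $\PP_\alpha$ with the same orbits. Every Polish group has a universal Borel action, into which all its Borel actions on standard Borel spaces embed equivariantly \cite[Section 2.6]{BK}. Let $E_\alpha$ be the orbit equivalence relation of this action of $\PP_\alpha$.
\end{proof}

\section{Non-universality}
The following proposition gives Theorem \ref{negative}, by taking $d=0$. It also gives the remaining part of Theorem \ref{nonarch}, since every infinite successor ordinal has the form $\lambda+d+1$.

\begin{prop}\label{diagonal}
Let $\lambda$ be a countable limit ordinal, let $d\in\Nat$, and let $P$ be a $(\lambda+d+1)$-balanced Polish group. If $d\geq1$, assume that $P$ is non-Archimedean. Then some non-Archimedean $(\lambda+d+1)$-balanced Polish group is not a quotient of $P$.
\end{prop}

The idea is to follow the rank along the powers of a single element. By separability, $P$ accounts for only countably many rates at which these ranks can approach $\lambda$. We build a group in which they approach $\lambda$ faster.

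\begin{proof}
Fix a countable dense set $D\subseteq P$ and a countable basis $\mathcal W$ of neighborhoods with $P\in\mathcal W$. If $d\geq1$, take $\mathcal W$ to consist of subgroups and to be closed under conjugation. This is possible because an open subgroup has countable index, and hence countably many conjugates. Consider the sequences
$$n\mapsto\rk(V,q^nWq^{-n}),\qquad V,W\in\mathcal W,\quad q\in D.$$
List as $f_1,f_2,\dots$, possibly with repetitions, those whose values are all below $\lambda$. For $j\geq1$ put
$$\gamma_j=\max_{a\leq j}f_a(j^2+1)<\lambda.$$
By Fact \ref{facts}(5) and (1), there are a non-Archimedean $(\gamma_j+2)$-balanced Polish group $H_j$ and an open subgroup $S_j\leq H_j$ with
\begin{equation}\label{fast}
\rk(S_j,H_j)>\gamma_j.
\end{equation}

\smallskip
\emph{The group.} Let $I=\{(j,i):j\geq1,\ i\in\Int\}$, and for $k\in\Nat$ let
$$I_k=\{(j,i)\in I:\ i\geq-kj\}.$$
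For $e=(j,i)$, let $H_e$ be a copy of $H_j$ and $S_e$ the corresponding copy of $S_j$. Let $L$ be the group of those $x\in\prod_{e\in I}H_e$ such that, for every $k$, we have $x_e\in S_e$ for all but finitely many $e\in I_k$. We give $L$ the group topology generated by the product topology and the subgroups
$$B_k=\{x\in L:\ x_e\in S_e\text{ for all }e\in I_k\}.$$
In other words, $L$ is the inverse limit over $k$ of the restricted products of the pairs $(H_e,S_e)$, $e\in I_k$. So $L$ is a non-Archimedean Polish group. We regard each $H_e$ as a closed normal subgroup of $L$.

Shifting the second index by $\pm1$ carries $I_k$ into $I_{k+1}$. Hence the shift that takes $H_{(j,i)}$ to $H_{(j,i+1)}$ is a topological automorphism $\tau$ of $L$. Put
$$G_0=L\rtimes\langle\tau\rangle,\qquad G_{l+1}=G_l^{\Int}\rtimes\Int,\qquad G=G_d,$$
where the cyclic groups are discrete and $\Int$ acts by shifting the coordinates. We identify $G_l$ with the $0$-th factor of $G_l^\Int$. All these groups are Polish and non-Archimedean.

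\smallskip
\emph{The group $G$ is $(\lambda+d+1)$-balanced.} Let $V$ be a neighborhood in $G_0$. It contains the intersection of some $B_k$ with a neighborhood in the product topology. Let $g\in G_0$ be arbitrary.

An element of $L$ has all but finitely many of its $I_k$-coordinates in the subgroups $S_e$. Moreover, the shift of $I_k$ by any $n\in\Int$ has only finitely many points outside $I_{k+1}$, because such a point $(j,i)$ satisfies $j<|n|$ and $-kj-|n|\leq i<0$. It follows that there are a finite set $E\subseteq I$ and a neighborhood $Z$ in $H_E=\prod_{e\in E}H_e$ such that
$$g^{-1}Vg\supseteq\varphi^{-1}(Z).$$
Here $\varphi$ is the projection to $H_E$ from the open subgroup
$$M=\{x\in L:\ x_e\in S_e\text{ for all }e\in I_{k+1}\setminus E\}.$$
Since $B_{k+1}\subseteq M$, Lemma \ref{hom}(1) and Fact \ref{facts} give
$$\rk(V,gB_{k+1}g^{-1})=\rk(g^{-1}Vg,B_{k+1})\leq\rk(Z,H_E)<\lambda.$$
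As $B_{k+1}$ does not depend on $g$, we conclude that $\rk(V,G_0)\leq\lambda$.

Suppose next that $G_l$ is $(\lambda+l+1)$-balanced. Let $V$ be a neighborhood in $G_{l+1}$, and let $W=G_l^\Int$. For every $g\in G_{l+1}$, the set $g^{-1}Vg$ contains the preimage in $W$ of a neighborhood in a finite power of $G_l$. As above, $\rk(V,gWg^{-1})\leq\lambda+l$. Hence $\rk(V,G_{l+1})\leq\lambda+l+1$, and the assertion follows by induction on $l$.

\smallskip
\emph{The group $G$ is not a quotient of $P$.} Suppose that $\pi:P\to G$ is a continuous open surjective homomorphism. The group $G$ has the open subgroup $G_0^{\Int^d}$, of which $G_0$ is a direct factor. Let $\widetilde L=L^{\Int^d}$. Let $\widetilde B$ be the open subgroup of those elements of $\widetilde L$ whose coordinate in this factor belongs to $B_0$. Thus $\widetilde B\cap G_0=B_0$. Choose $V\in\mathcal W$ with $\pi(V)\subseteq\widetilde B$.

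By downward induction on $l=d,\dots,0$ we find subgroups $A_l\in\mathcal W$ such that
$$\rk(V,A_l)\leq\lambda+l\quad\text{and}\quad\pi(A_l)\supseteq G_l.$$
Note that the second condition forces $\rk(V,A_l)>0$, since $\tau\notin\widetilde B$. Start with $A_d=P$. Given $A_{l+1}$, take $W\in\mathcal W$ such that $\rk(V,uWu^{-1})\leq\lambda+l$ for all $u\in A_{l+1}$. The neighborhood $\pi(W)$ contains the $i$-th factor of $G_l^\Int\leq G_{l+1}$ for some $i$. Choose $u\in A_{l+1}$ such that $\pi(u)$ is the shift taking the $i$-th factor to the $0$-th. Then $A_l=uWu^{-1}$ is as required.

Since $0<\rk(V,A_0)\leq\lambda$, there is $W\in\mathcal W$ such that $\rk(V,uWu^{-1})<\lambda$ for all $u\in A_0$. The set of $u\in A_0$ with $\pi(u)\in\tau\widetilde L$ is open and non-empty, so it contains some $q\in D$. All powers of $q$ belong to the subgroup $A_0$. Therefore the sequence $n\mapsto\rk(V,q^nWq^{-n})$ appears in our list, say as $f_a$.

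There are $k$ and a finite set $E\subseteq I$ such that $\pi(W)\supseteq H_e$ for all $e\notin I_k\cup E$. Take $j\geq\max\{a,k,1\}$ larger than all first coordinates of points of $E$, and put $n=j^2+1$. Then $(j,-n)\notin I_k\cup E$. Conjugation by $\pi(q)^n\in\tau^n\widetilde L$ maps $H_{(j,-n)}$ onto $H_{(j,0)}$. Consequently
$$\pi(q^nWq^{-n})\supseteq H_{(j,0)},\qquad\text{while}\qquad\widetilde B\cap H_{(j,0)}=S_{(j,0)}.$$
Apply Lemma \ref{hom}(1) to the inclusion of $H_{(j,0)}$ in $G$, and Lemma \ref{hom}(2) to $\pi$. Using also $\pi(V)\subseteq\widetilde B$, we obtain
$$\rk(S_j,H_j)\leq\rk\big(\widetilde B,\pi(q^nWq^{-n});G\big)\leq\rk(V,q^nWq^{-n};P)=f_a(j^2+1)\leq\gamma_j.$$
This contradicts \eqref{fast}.
\end{proof}

\section{Concluding remarks and open problems}\label{last}
The main problem left open is the injective analogue of Theorem \ref{bounded}.

\begin{question}
Given $\alpha<\omega_1$, is there a CLI Polish group that contains every $\alpha$-balanced Polish group as a closed subgroup?
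\end{question}

For $\alpha=2$ the answer is positive by \cite{Do}. We do not know it for $\alpha=3$, nor for the smaller class of locally compact Polish groups. Our groups are controlled through homomorphisms onto the members of the class. An injective construction would instead have to amalgamate these members, as in \cite{Do}, while keeping conjugation under control.

Theorems \ref{main} and \ref{negative} do not determine the exact rank of a cover at the remaining infinite levels.

\begin{question}
Let $\lambda$ be a countable limit ordinal, and let $\alpha=\lambda$ or $\alpha=\lambda+n$ with $2\leq n<\omega$. Is there a projectively universal $\alpha$-balanced Polish group?
\end{question}

Both halves of Theorem \ref{nonarch} use subgroups in an essential way. In Proposition \ref{limitprop}, they allow the neighborhoods to shrink slowly while satisfying (A). In Proposition \ref{diagonal}, they keep all powers of $q$ inside $A_0$. The general answer may therefore differ from the non-Archimedean one.

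\end{document}
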